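\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\tot}{^{\mathrm{tot}}}

\begin{document}
\title[Euler characteristics and twisted Calabi-Yau algebras]{Euler characteristics and the growth of graded twisted Calabi-Yau algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

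\begin{abstract}
We give a short proof of the theorem of Reyes and Rogalski on the matrix Hilbert series and growth of a locally finite elementary twisted Calabi-Yau algebra. The proof starts from the definition, and obtains the functional equation as the Euler characteristic of the dual of a bimodule resolution. The same resolution yields their results in dimensions $2$ and $3$. In dimension $3$ we also remove the hypothesis $\GKdim(A)\geq 3$ from their criterion for finite GK-dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The class of twisted Calabi-Yau algebras contains both the regular algebras of Artin and Schelter \cite{AS} and the Calabi-Yau algebras of Ginzburg \cite{Gi}. Reyes and Rogalski \cite{RR} described the growth of its locally finite graded members, over any field and with generators in any degrees. Their results are the starting point for the classification of quivers in \cite{GR} and for recent work of Kaygun \cite{K1,K2}. The purpose of this paper is to prove them with much less machinery.

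Throughout, $k$ is an arbitrary field and $A$ is an $\mathbb N$-graded $k$-algebra with graded Jacobson radical $J=J(A_0)\oplus A_{\geq1}$. We assume that $A$ is \emph{locally finite}, meaning that each $A_m$ is finite-dimensional, and \emph{elementary}, meaning that $S=A/J\cong k^n$. We do not assume that $A_0$ is semisimple. Fix primitive orthogonal idempotents $e_1,\dots,e_n\in A_0$ with sum $1$. The \emph{matrix Hilbert series} $h_A(t)$ has entries $\sum_m\dim_k(e_iA_me_j)t^m$.

If $A$ is twisted Calabi-Yau, then it has a Nakayama automorphism $\mu$ with $\mu(e_i)=e_{\mu(i)}$ and an AS-index $(\ell_1,\dots,\ell_n)$; these notions are recalled in Section~\ref{sec:series}. Let $P$ be the permutation matrix with $P_{ij}=\delta_{\mu(i)j}$, and put $t^L=\diag(t^{\ell_1},\dots,t^{\ell_n})$. The main theorem is the following, which is \cite[Theorem~1.1]{RR}.

\begin{theorem}\label{thm:main}
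(Propositions~\ref{prop:series}, \ref{prop:growth}, and~\ref{prop:partitive})
Let $A$ be twisted Calabi-Yau of dimension $d$.
\begin{enumerate}
\item There is $q(t)\in M_n(\Z[t])$ with $h_A(t)=q(t)^{-1}$. If every root of $\det q(t)$ is a root of unity, then $\GKdim(A)$ is finite and is at most the multiplicity of the root $1$. If not, then $A$ has exponential growth, and so $\GKdim(A)=\infty$.
\item We have $q(t)=(-1)^dPt^Lq(t^{-1})^T$ and $q(t)Pt^L=Pt^Lq(t)$.
\item If $A$ is noetherian of finite GK-dimension, then GK-dimension is graded exact and graded finitely partitive over $A$.
\end{enumerate}
\end{theorem}

The only earlier proof that we know is the original one. There, part~(2) is reached by expressing the graded Betti numbers of the simple modules as dimensions of Ext groups. These are then compared by means of a Serre duality theorem from the companion paper \cite{RR1} and a structure theorem for graded invertible bimodules. Parts (1) and (3) draw on a characterization of homological smoothness from \cite{RR1} and on results about rational series from \cite{ATV,SZ}.

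We use none of these results. By definition, the dual of a bimodule resolution of $A$ has a single cohomology group $U$. Its Euler characteristic is the identity
\[
h_A(t)\,q(t^{-1})^T\,h_A(t)=(-1)^dh_U(t)=(-1)^dh_A(t)\,(Pt^L)^{-1},
\]
and cancelling $h_A(t)$ gives the functional equation. For growth, the identity $h_Aq=I$ locates the roots of $\det q$, and an estimate on the real interval $(0,1)$ computes the GK-dimension. Apart from textbook facts on graded modules, the only input is Kronecker's theorem on roots of unity. The proof is complete at the end of Section~\ref{sec:growth}.

The remaining sections treat the two low-dimensional theorems of \cite{RR}. Choose homogeneous elements of the spaces $e_iJe_j$ whose classes form a basis of $J/J^2$, and regard them as the arrows $i\to j$ of a weighted quiver $Q$. Then $A=kQ/R$ with $R\subseteq\m^2$, where $\m$ is the ideal generated by the arrows. Put $N(t)_{ij}=\sum_{x\colon i\to j}t^{\deg x}$ and $M=N(1)$, and let $\rho$ be the spectral radius of $M$. Consider families of homogeneous elements, each lying in some $e_i(kQ)e_j$. We call such a family an \emph{arrow basis} if it represents a basis of $\m/\m^2$, and a \emph{relation basis} if it represents a basis of $R/(\m R+R\m)$. When $kQ$ is locally finite, Nakayama's lemma shows that a relation basis is a minimal generating set of the ideal $R$.

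\begin{theorem}\label{thm:two}
(Section~\ref{sec:two})
Let $A$ be twisted Calabi-Yau of dimension $2$.
\begin{enumerate}
\item $h_A(t)=(I-N(t)+Pt^L)^{-1}$.
\item There is an arrow basis $\{\tau(x)\}$, indexed by the arrows, such that the components $\omega e_1,\dots,\omega e_n$ of $\omega=\sum_x\tau(x)x$ form a relation basis. For $x\colon i\to r$, the element $\tau(x)$ goes from $\mu^{-1}(r)$ to $i$ and has degree $\ell_r-\deg x$.
\item If every arrow has weight $1$, then $\rho\geq2$. The GK-dimension of $A$ is $2$ if $\rho=2$, and is infinite if $\rho>2$.
\end{enumerate}
\end{theorem}

For $\ell\geq3$, let $\Omega_\ell\subseteq\C$ be the closed region bounded by the hypocycloid $\{(\ell-1)w+\overline w^{\,\ell-1}:|w|=1\}$.

\begin{theorem}\label{thm:three}
(Section~\ref{sec:three})
Let $A$ be twisted Calabi-Yau of dimension $3$.
\begin{enumerate}
\item $h_A(t)=(I-N(t)+Pt^LN(t^{-1})^T-Pt^L)^{-1}$.
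\item There is an element $\omega=\sum_{y,x}yg_{yx}x$, with $x$ and $y$ running over the arrows, such that $\{\sum_xg_{yx}x\}_y$ and $\{\sum_yyg_{yx}\}_x$ are both relation bases. For $x\colon i\to r$, the relation $\sum_yyg_{yx}$ goes from $\mu^{-1}(r)$ to $i$ and has degree $\ell_r-\deg x$.
\item Assume that $A$ is indecomposable, every arrow has weight $1$, and $M$ is normal. Then the $\ell_i$ have a common value $\ell\geq3$. Let $(\delta_i,\zeta_i)$ be the joint eigenvalues of the commuting matrices $M$ and $P$, and choose $\eta_i$ with $\eta_i^\ell=\zeta_i$. Then $\GKdim(A)<\infty$ if and only if $(\ell-2)\delta_i\in\eta_i\Omega_\ell$ for all $i$. In that case $\ell\in\{3,4\}$, $\rho=6-\ell$, and $\GKdim(A)=3$.
\end{enumerate}
\end{theorem}

These statements differ from \cite[Theorems~1.2 and~1.3]{RR} in three ways. First, Theorem~\ref{thm:three}(3) is proved there under the extra hypothesis $\GKdim(A)\geq3$, which the authors expected to be unnecessary. Second, the printed Theorem~1.3(2) assigns to the left factors $y$ the degrees and endpoints that belong to the relations. The polynomial ring in three variables shows that this is a misprint, and we follow \cite[Proposition~8.2]{RR} instead.

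Third, both parts (2) are phrased in \cite{RR} using arrow spaces of $kQ$. That notion is defined there only for locally finite algebras, so it presupposes that $Q$ has no oriented cycle of weight $0$. In that setting our relation bases minimally generate $R$, as stated in \cite{RR}. If such a cycle exists, our statements still hold, but we do not claim that a relation basis generates $R$. (For a loop $x$ of weight $0$, compare $x^2-x^3$ with the ideal $(x^2)$.) None of these points affects Theorem~\ref{thm:main}.

The closest precursor of our method is due to Bocklandt \cite[Section~4]{Bo}. He computed the Hilbert series of a Calabi-Yau algebra of dimension $3$, generated in degree $1$, from an explicit self-dual bimodule resolution, and the first formula in \eqref{eq:rules} is his. We apply that count to the dual complex, whose differentials we never need to know. Functional equations of this kind go back to Stanley \cite{St} in the commutative case. As in \cite{RR}, the use of Kronecker's theorem comes from \cite{SZ} and the multiplicity argument from \cite{ATV}. In low dimensions we keep from \cite{RR} the method of reading relations from a resolution and its dual, the simultaneous diagonalization with its Perron eigenvector, and the integrality argument that bounds $\ell$.

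\section{Matrix Hilbert series of twisted Calabi-Yau algebras}\label{sec:series}

In this section we recall the definitions and prove the assertions about Hilbert series. Modules are graded, with shifts $X(m)_i=X_{m+i}$. Bimodules are $k$-central, and $\otimes$ means $\otimes_k$. A locally finite, left bounded bimodule $X$ has a matrix Hilbert series $h_X$, defined as for $A$. We abbreviate
\[
h=h_A(t),\qquad \Theta=Pt^L,\qquad B^*=B(t^{-1})^T\quad\text{for }B\in M_n(\Z[t^{\pm1}]).
\]
The involution $*$ reverses products, and $\Theta^*=\Theta^{-1}$.

Since $J(A_0)$ is nilpotent, high powers of $J$ vanish in any given degree. This has the usual consequences. Left bounded modules satisfy Nakayama's lemma and have minimal projective resolutions. These are unique up to isomorphism and are summands of all other projective resolutions. A finitely generated projective is a sum of indecomposables $Ae_i(m)$, with unique multiplicities. The same holds over $A^e=A\otimes A\op$, which is again locally finite and elementary.

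For a bimodule $X$, let $X^\vee=\Hom_{A^e}(X,A\otimes A)$. The homomorphisms are taken for the outer bimodule structure of $A\otimes A$, and the inner structure makes $X^\vee$ a bimodule.

\begin{definition}
The algebra $A$ is \emph{twisted Calabi-Yau of dimension $d$} if it has a finite resolution $F_\bullet\to A$ by finitely generated projective bimodules, and the cohomology $\Ext^\bullet_{A^e}(A,A^e)$ of $F_\bullet^\vee$ is a graded invertible bimodule $U$ concentrated in cohomological degree $d$.
\end{definition}

From now on $A$ is such an algebra and $F_\bullet$ is minimal. In particular, each $F_p$ is generated in nonnegative degrees.

The functor $U\otimes_A-$ is an autoequivalence commuting with shifts, so it permutes the indecomposable projective left modules up to shift. Thus there are a unique permutation $\mu$ and unique integers $\ell_i$ with
\begin{equation}\label{eq:U}
Ue_j\cong Ae_{\mu(j)}(\ell_{\mu(j)})\quad\text{for all }j,\qquad\text{and hence}\qquad h_U=h\,\Theta^{-1}.
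\end{equation}
These are the data of \cite{RR}. Indeed, $U\cong\bigoplus_iAe_i(\ell_i)$ as a left module, which is the definition of the \emph{AS-index}. If $u\in U$ corresponds to $\sum_ie_i$ under \eqref{eq:U}, then $ua=\mu(a)u$ defines the \emph{Nakayama automorphism}, and $\mu(e_j)=e_{\mu(j)}$. (It is bijective because $A\op\to\End_A(U)$ is.)

To a finitely generated projective bimodule $X$ we attach a matrix $[X]\in M_n(\Z[t^{\pm1}])$. Each summand $(Ae_i\otimes e_jA)(-m)$ contributes $t^m$ to its $(i,j)$ entry. The dual of this summand is $(Ae_j\otimes e_iA)(m)$. Checking one summand at a time, we find
\begin{equation}\label{eq:rules}
h_X=h\,[X]\,h,\qquad h_{X\otimes_AS}=h\,[X],\qquad [X^\vee]=[X]^*.
\end{equation}

\begin{proposition}\label{prop:series}
The matrix $q=\sum_p(-1)^p[F_p]\in M_n(\Z[t])$ satisfies
\[
hq=I,\qquad q=(-1)^d\Theta q^*,\qquad q\Theta=\Theta q.
\]
\end{proposition}

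\begin{proof}
The resolution $F_\bullet\to A$ splits as a complex of right modules, so $F_\bullet\otimes_AS$ is a resolution of $S$. Its Euler characteristic is $hq=h_S=I$. By \eqref{eq:U} and \eqref{eq:rules}, the Euler characteristic of $F_\bullet^\vee$ is
\[
h\,q^*h=(-1)^dh_U=(-1)^dh\,\Theta^{-1}.
\]
Multiplying on both sides by $q=h^{-1}$ gives $q^*=(-1)^d\Theta^{-1}q$, that is, $q=(-1)^d\Theta q^*$. Applying $*$ to the latter gives $q^*=(-1)^dq\Theta^{-1}$. The two expressions for $q^*$ show that $q$ commutes with $\Theta$.
\end{proof}

\section{Growth of algebras and modules}\label{sec:growth}

In this section we finish the proof of Theorem~\ref{thm:main}. The resolution $F_\bullet\otimes_AS$ shows that $S$ is finitely presented. Hence $J/J^2$ is finite-dimensional, and $A$ is a finitely generated algebra. The growth of a finitely generated graded module $X$ is therefore that of the function $s_j(X)=\sum_{i\leq j}\dim_kX_i$ \cite[Lemma~6.1]{KL}. Explicitly, $\GKdim(X)=\limsup_j\log_js_j(X)$, and $X$ has exponential growth exactly when $h_X\tot(t)=\sum_i(\dim_kX_i)t^i$ has radius of convergence less than $1$.

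We need one classical estimate.

\begin{lemma}\label{lem:pole}
Let $X\neq0$ be finitely generated. If $f=h_X\tot$ converges on $(0,1)$ to a rational function, then $\GKdim(X)$ is the order $m$ of the pole of $f$ at $1$.
\end{lemma}

\begin{proof}
We have $s_jt^j\leq f(t)$ for $0<t<1$. Taking $t=1-1/j$ with $j\geq2$ gives $s_j\leq4f(1-1/j)=O(j^m)$, so $0\leq\GKdim(X)\leq m$. Now let $c>\GKdim(X)$, so that $s_j=O(j^c)$. The coefficients of $(1-t)^{-c-1}$ are asymptotic to $j^c/\Gamma(c+1)$. Hence $f(t)=(1-t)\sum_js_jt^j=O((1-t)^{-c})$ as $t\to1^-$, and $m\leq c$.
\end{proof}

Put $D=\det q$. Then $D(0)=\pm1$, because $h(0)q(0)=I$ is an equation of integer matrices.

\begin{proposition}\label{prop:growth}
The following are equivalent:
\begin{enumerate}
\item $\GKdim(A)<\infty$;
\item $A$ does not have exponential growth;
\item $D$ has no root in the open unit disk;
\item every root of $D$ is a root of unity.
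\end{enumerate}
When they hold, $\GKdim(A)$ is the largest order of a pole at $1$ among the entries of $h$, and this is at most the multiplicity of $1$ as a root of $D$.
\end{proposition}

\begin{proof}
Clearly (1) implies (2). Under (2), $h(z)$ converges for $|z|<1$, and $h(z)q(z)=I$ gives (3). Kronecker's theorem \cite{Kr} says that if all roots of a monic integer polynomial satisfy $0<|z|\leq1$, then they are roots of unity. Applied to $\pm t^{\deg D}D(t^{-1})$, it shows that (3) implies (4).

Under (4), the series $h=D^{-1}\adj(q)$ converges in the open unit disk. By Lemma~\ref{lem:pole}, $\GKdim(A)$ is the order of the pole at $1$ of the sum of the entries of $h$. The entries are nonnegative on $(0,1)$, so their poles at $1$ cannot cancel. This proves (1) and the last assertion.
\end{proof}

GK-dimension is \emph{graded exact} if $\GKdim(X)=\max(\GKdim(X'),\GKdim(X''))$ for each exact sequence $0\to X'\to X\to X''\to0$ of finitely generated graded modules. It is \emph{graded finitely partitive} if, for each finitely generated graded $X$, there is a bound on the lengths of the strictly descending chains of graded submodules whose factors all have GK-dimension $\GKdim(X)$.

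\begin{proposition}\label{prop:partitive}
If $A$ is noetherian and $\GKdim(A)<\infty$, then GK-dimension is graded exact and graded finitely partitive.
\end{proposition}

\begin{proof}
Exactness is immediate from $s_j(X)=s_j(X')+s_j(X'')$.

Let $Y$ be finitely generated. The terms of its minimal resolution are finitely generated, and only finitely many are nonzero because $F_\bullet\otimes_AY$ is also a projective resolution of $Y$. Thus $h_Y\tot$ is a $\Z[t^{\pm1}]$-linear combination of the entries of $h$. So it converges on $(0,1)$, and $Dh_Y\tot\in\Z[t^{\pm1}]$.

Now fix $X\neq0$, let $m=\GKdim(X)$, and for each subquotient $Y$ of $X$ put
\[
\epsilon(Y)=\lim_{t\to1^-}(1-t)^mh_Y\tot(t).
\]
By Lemma~\ref{lem:pole} this limit is finite, and it is positive when $Y\neq0$ has GK-dimension $m$. It is nonnegative and additive on exact sequences. Write $D=(1-t)^aE$ with $E\in\Z[t]$ and $E(1)\neq0$. The function $E(t)(1-t)^mh_Y\tot(t)$ belongs to $(1-t)^{m-a}\Z[t^{\pm1}]$ and has no pole at $1$, so it belongs to $\Z[t^{\pm1}]$. Hence $E(1)\epsilon(Y)\in\Z$, and a chain of the kind in question has at most $|E(1)|\,\epsilon(X)$ factors.
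\end{proof}

Theorem~\ref{thm:main} is now proved.

\section{Minimal resolutions and quivers}\label{sec:quivers}

This section contains the tools common to dimensions $2$ and $3$. We first observe that the functional equation holds term by term. Put $B_p=[F_p]$. For a vertex $r$, put $r'=\mu^{-1}(r)$ and $G^r_\bullet=F_\bullet\otimes_ASe_r$. The summands of $G^r_p$ are recorded by the $r$th column of $B_p$.

\begin{lemma}\label{lem:dual}
\begin{enumerate}
\item We have $F_p=0$ for $p>d$, and $B_p=\Theta B_{d-p}^*=B_{d-p}^*\Theta$. In particular, $B_p$ commutes with $\Theta$.
\item The complex $G^r_\bullet$ is the minimal resolution of $Se_r$, and $\Hom_A(G^r_\bullet,A)$ is the minimal resolution of the right module $e_{r'}S(\ell_r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The differentials of $F_\bullet$, and hence those of $F_\bullet^\vee$, have entries in the graded radical of $A^e$. If $F_p$ is the last nonzero term, then $H^p(F_\bullet^\vee)\neq0$ by Nakayama's lemma, so $p=d$. Thus $F_\bullet^\vee$ is a minimal resolution of $U$. So is $U\otimes_AF_\bullet$, since $U\otimes_A-$ is an autoequivalence of the category of bimodules. Therefore $F_{d-p}^\vee\cong U\otimes_AF_p$, which by \eqref{eq:U} says that $B_{d-p}^*=\Theta^{-1}B_p$. Applying $*$ and replacing $p$ by $d-p$ gives the other equation.

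(2) The resolutions $F_\bullet\to A$ and $F_\bullet^\vee\to U$ split as complexes of one-sided modules. So $G^r_\bullet$ and $e_rS\otimes_AF_\bullet^\vee$ are projective resolutions of $Se_r$ and $e_rS\otimes_AU$. Their differentials have entries in $J$, and $e_rS\otimes_AU\cong e_{r'}S(\ell_r)$ by \eqref{eq:U}. Finally, the projection $A\otimes A\to A\otimes Se_r=A$ induces a natural map of right modules
\[
e_rS\otimes_AX^\vee\longrightarrow\Hom_A(X\otimes_ASe_r,A).
\]
This is bijective for $X=A\otimes A$, and hence for every $X=F_p$.
\end{proof}

The next lemma is standard; compare \cite{BK} and \cite[Lemma~3.7]{RR}. We write maps of projective left modules as right multiplication by matrices. Their entries are always lifted to homogeneous elements of $kQ$ with the same degrees and endpoints.

\begin{lemma}\label{lem:start}
The minimal resolution of $Se_r$ begins with the map
\[
\bigoplus_{x\colon i\to r}Ae_i(-\deg x)\longrightarrow Ae_r
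\]
given by the arrows ending at $r$. Thus $B_0=I$ and $B_1=N(t)$. As $r$ runs over the vertices and $(g_x)_x$ over the rows of the next differential, the elements $\sum_xg_xx$ form a relation basis. The symmetric statements hold for resolutions of right modules.
\end{lemma}

\begin{proof}
Sorting paths by their last arrow gives $\m/R\m\cong\bigoplus_r\bigoplus_{x\colon i\to r}Ae_i(-\deg x)$. Since $R\subseteq\m^2$, the exact sequence
\[
0\to R/R\m\to\m/R\m\to A\to S\to0
\]
begins a minimal resolution of $S=\bigoplus_rSe_r$. The rows of the next differential minimally generate $R/R\m$, so they give a basis of its top $R/(\m R+R\m)$.
\end{proof}

For the rest of this section, suppose that every arrow has weight $1$. Then $B_1=Mt$ commutes with $Pt^L$. Setting $t=1$ shows that $M$ commutes with $P$, and therefore also with $t^L$. A nonnegative matrix has a nonnegative eigenvector whose eigenvalue is the spectral radius \cite[Theorem~8.3.1]{HJ}. Summing the $P$-orbit of such a vector, we obtain $0\neq v_1\geq0$ with $Mv_1=\rho v_1$ and $Pv_1=v_1$. If $M$ is normal, then $M$ and $P$ are commuting normal matrices, so $v_1$ extends to a basis $v_1,\dots,v_n$ of $\C^n$ with
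\begin{equation}\label{eq:eigen}
Mv_i=\delta_iv_i,\qquad M^Tv_i=\overline{\delta_i}v_i,\qquad Pv_i=\zeta_iv_i,\qquad(\delta_1,\zeta_1)=(\rho,1).
\end{equation}

The last assertion of the following lemma determines $\rho$ in both dimensions. It is what makes a lower bound on the GK-dimension unnecessary.

\begin{lemma}\label{lem:multiple}
In this situation, suppose that $qv_i=f_iv_i$ for polynomials $f_i$ of degree at least $2$. Then $\GKdim(A)<\infty$ if and only if all roots of all the $f_i$ lie on the unit circle. In that case $\GKdim(A)$ is the largest multiplicity of $1$ as a root of some $f_i$, and $f_1$ has a multiple root.
\end{lemma}

\begin{proof}
A constant matrix conjugates $h$ to $\diag(1/f_1,\dots,1/f_n)$, and this preserves the largest order of a pole at $1$. So Proposition~\ref{prop:growth} gives everything but the last assertion.

Write $h=\sum_mH_mt^m$ and $1/f_1=\sum_mc_mt^m$, so that $H_mv_1=c_mv_1$ and $c_0=1$. Since $A_{m+1}=A_1A_m$, we have $H_{m+1}\leq MH_m$ entrywise, and hence $c_{m+1}\leq\rho c_m$. The roots of $f_1$ are roots of unity. If they were all simple, we could write $1/f_1=g(t)/(1-t^s)$ for some $s$ and some polynomial $g$ of degree at most $s-2$. Then $c_{s-1}=0$ and $c_s=1$, contradicting $c_s\leq\rho c_{s-1}$.
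\end{proof}

\section{Twisted CY algebras of dimension $2$}\label{sec:two}

We now take $d=2$, where the preceding lemmas describe every term of $F_\bullet$.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
(1) Lemmas~\ref{lem:dual} and~\ref{lem:start} give $(B_0,B_1,B_2)=(I,N,\Theta)$.

(2) The resolution $G^r_\bullet$ therefore has the form
\[
0\to Ae_{r'}(-\ell_r)\xrightarrow{(\tau(x))}\bigoplus_{x\colon i\to r}Ae_i(-\deg x)\xrightarrow{(x)}Ae_r,
\]
with $\tau(x)\in e_{r'}(kQ)_{\ell_r-\deg x}e_i$. Its dual is the minimal resolution of $e_{r'}S(\ell_r)$, so these $\tau(x)$ give a basis of $e_{r'}(J/J^2)=e_{r'}(\m/\m^2)$. As $r$ varies they form an arrow basis. The elements $\omega e_r$ form a relation basis by Lemma~\ref{lem:start}.

(3) Since $\omega e_r\neq0$, some arrow $x$ ends at $r$. Both $x$ and $\tau(x)$ have degree $1$, so $\ell_r=2$. The equation $B_1=\Theta B_1^*$ becomes $M=PM^T$. As $P$ commutes with $M$, it follows that $M$ is normal. In \eqref{eq:eigen} we have $\delta_i=\zeta_i\overline{\delta_i}$, so $\delta_i=|\delta_i|\eta_i$ for some square root $\eta_i$ of $\zeta_i$. Thus
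\[
f_i=1-\delta_it+\zeta_it^2=1-|\delta_i|z+z^2,\qquad z=\eta_it.
\]
The roots of this polynomial lie on the unit circle exactly when $|\delta_i|\leq2$. By Lemma~\ref{lem:multiple}, $\GKdim(A)<\infty$ if and only if $\rho\leq2$. In that case $f_1=1-\rho t+t^2$ has a double root, so $\rho=2$, $f_1=(1-t)^2$, and $\GKdim(A)=2$.
\end{proof}

\section{Twisted CY algebras of dimension $3$}\label{sec:three}

We begin this section with the geometry of the regions $\Omega_\ell$. For $\ell\geq3$ and $|w|=1$, put $\gamma(w)=(\ell-1)w+\overline w^{\,\ell-1}$. Distinct points of the unit circle satisfy $|w^{\ell-1}-z^{\ell-1}|<(\ell-1)|w-z|$, so $\gamma$ is injective. Its image $C_\ell$ is thus a Jordan curve, and it winds once around $0$ because $\ell-1>1$. Since $\gamma(\overline w)=\overline{\gamma(w)}$, the only real points of $C_\ell$ are $\gamma(1)=\ell$ and $\gamma(-1)<0$.

The cases $\ell=3,4$ of the next lemma are derived separately in \cite{RR} from work of Petersen and Sinclair \cite{PS}. The idea of finding the boundary through multiple roots is taken from there. A single identity handles every $\ell$.

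\begin{lemma}\label{lem:hypo}
For $a\in\C$, let $\phi_a(z)=1-az+\overline az^{\ell-1}-z^\ell$.
\begin{enumerate}
\item If $\phi_a$ has a multiple root on the unit circle, then $(\ell-2)a\in C_\ell$.
\item All roots of $\phi_a$ lie on the unit circle if and only if $(\ell-2)a\in\Omega_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $(\ell-1)\phi_a(z)-z\phi_a'(z)=(\ell-1)-(\ell-2)az+z^\ell$. At a multiple root with $|z|=1$, this gives $(\ell-2)a=\gamma(\overline z)$.

(2) The roots of $\phi_a$ depend continuously on $a$ and are permuted by $z\mapsto1/\overline z$. So a simple root on the circle stays on it under a small change of $a$, and a root off the circle stays off it. By (1), the number of roots on the circle is constant as $(\ell-2)a$ ranges over either component of $\C\setminus C_\ell$. On the bounded component this number is $\ell$, as we see at $a=0$. On the unbounded component it is less than $\ell$, as we see by taking $|a|>\ell$, since $a$ is the sum of the reciprocals of the roots. Finally, having all roots on the circle is a closed condition, so it holds along $C_\ell$ as well.
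\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
(1) Lemmas~\ref{lem:dual} and~\ref{lem:start} give $(B_0,B_1,B_2,B_3)=(I,N,\Theta N^*,\Theta)$.

(2) By Lemma~\ref{lem:start}, we may decompose $G^r_1$ and $G^r_0$ so that the map between them is given by the arrows ending at $r$. Now apply the right-handed version of that lemma to $\Hom_A(G^r_\bullet,A)$, using Lemma~\ref{lem:dual}(2). It lets us decompose $G^r_3$ and $G^r_2$ so that the map between them is given by the arrows starting at $r'$. Then $G^r_\bullet$ reads
\[
0\to Ae_{r'}(-\ell_r)\xrightarrow{(y)}\bigoplus_{y\colon r'\to j}Ae_j(\deg y-\ell_r)\xrightarrow{(g_{yx})}\bigoplus_{x\colon i\to r}Ae_i(-\deg x)\xrightarrow{(x)}Ae_r,
\]
with $g_{yx}\in e_j(kQ)_{\ell_r-\deg y-\deg x}e_i$. Set $g_{yx}=0$ for the pairs of arrows that occur for no $r$. Lemma~\ref{lem:start}, applied to these resolutions and to their duals, gives the two relation bases.

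(3) Since $t^L$ commutes with $M$, we have $\ell_i=\ell_j$ whenever there is an arrow $i\to j$. The quiver is connected because $A$ is indecomposable, so the $\ell_i$ have a common value $\ell$. There is at least one relation, as $F_2\neq0$. The relations in (2) have degree $\ell-1$ and lie in $\m^2$, so $\ell\geq3$. By (1) and \eqref{eq:eigen}, we have $qv_i=f_iv_i$ with
\[
f_i=1-\delta_it+\zeta_i\overline{\delta_i}t^{\ell-1}-\zeta_it^\ell=\phi_{a_i}(\eta_it),\qquad a_i=\delta_i/\eta_i.
\]
Lemmas~\ref{lem:multiple} and~\ref{lem:hypo}(2) now give the criterion for finite GK-dimension.

Suppose that it holds. By Lemma~\ref{lem:multiple}, $f_1=\phi_\rho$ has a multiple root on the unit circle. So $(\ell-2)\rho$ is a nonnegative real point of $C_\ell$, which forces $\rho=\ell/(\ell-2)$. This rational number is an eigenvalue of an integer matrix, so it is an integer. Hence $(\ell,\rho)$ is $(3,3)$ or $(4,2)$, and $f_1$ is $(1-t)^3$ or $(1-t)^3(1+t)$. No $f_i$ is divisible by $(1-t)^4$, since each is either a cubic or a quartic with no $t^2$ term. By Lemma~\ref{lem:multiple}, $\GKdim(A)=3$.
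\end{proof}

\end{document}
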